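\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\T}}
\newcommand{\dt}{\partial_t}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\cF}{\mathfrak{f}}
\newcommand{\cG}{\mathfrak{g}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\CPX}{C(\Tb,\PX)}
\newcommand{\Cb}{C_b(\T\times\X)}
\newcommand{\Cbb}{C_b(\Tb\times\X)}
\newcommand{\Hb}[1]{\mathcal{C}^{#1}_b(\X)}
\newcommand{\LC}[1]{B(\T,\Hb{#1})}
\newcommand{\cX}{\mathcal{X}}
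\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\noindent$\diamond$ \textit{Step #1. #2.}\ }

\title[Sharp uniqueness for a degenerate nonlocal MFG]
{The sharp uniqueness threshold for a strongly degenerate fully nonlinear
mean field game with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when uniqueness holds for the strongly degenerate, fully
nonlinear mean field game (MFG) of Chowdhury, Jakobsen, and Krupski. Let the
L\'evy operator have order at most $2\sigma<1$, let the convex Hamiltonian have
a $\gamma$-H\"older derivative, and let the monotone couplings take
$\alpha$-H\"older values, $2\sigma<\alpha\le1$. Then uniqueness holds for all
such data if and only if $\gamma(\alpha-2\sigma)\ge2\sigma$. Smoother couplings
do not help: if $\gamma(1-2\sigma)<2\sigma$, uniqueness can fail for data that
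are $C^\infty$ in space, because the value function develops a kink. For the
fractional Laplacian with control cost $\zeta^q/q$, $q>1$, the exact condition
is $2\sigma q\le\alpha$. The positive results rest on uniqueness for a
degenerate Fokker--Planck equation whose coefficient has the critical H\"older
exponent $2\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the mean field game (MFG) system
\begin{equation}\label{eq:mfg}
\left\{\begin{aligned}
 &-\dt u-F(\fL u)=\cF(m)&&\text{on $\T\times\X$},\\
 &\qquad u(T)=\cG(m(T))&&\text{on $\X$},\\[0.1cm]
 &\dt m-\fL^*(F'(\fL u)\,m)=0&&\text{on $\T\times\X$},\\
 &\qquad m(0)=m_0&&\text{on $\X$}.
\end{aligned}\right.
\end{equation}
Here $\T=(0,T)$, the function $F'\ge0$ may vanish, and
\begin{equation}\label{eq:L}
 \fL\phi(x)=\int_\X\big(\phi(x+z)-\phi(x)\big)\,\nu(dz)
\end{equation}
is a possibly degenerate pure jump L\'evy operator of order at most $2\sigma<1$.

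MFG systems describe equilibria in large populations of interacting players and
go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}.
Degenerate but uncontrolled diffusions are treated in \cite{CGPT}, and
controlled local diffusions in e.g.\ \cite{IR,BHTY}. In system \eqref{eq:mfg},
introduced by Chowdhury, Jakobsen, and Krupski \cite{CJK1}, each player chooses
the speed at which to run a L\'evy process. The same authors studied the
degenerate case in \cite{CJK2}. For $\gamma$-H\"older $F'$ and couplings with
$\alpha$-H\"older values, they obtained existence for all $2\sigma<\alpha\le1$.
With convex $F$ and monotone couplings, they proved uniqueness when
\begin{equation}\label{eq:old}
 \gamma(\alpha-2\sigma)>2\sigma+\frac{2\sigma}{1-2\sigma},
\end{equation}
where the last denominator improves to $1-\sigma$ if $\nu$ is symmetric near
the origin. We know of no later improvement of this condition.

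Our main result is that the exact condition is
\begin{equation}\label{eq:sharp}
 \gamma(\alpha-2\sigma)\ge2\sigma .
\end{equation}
It gives uniqueness, with equality allowed and without symmetry. Whenever it
fails, there is a game with the fractional Laplacian that has a continuum of
solutions. One might hope to recover all orders $2\sigma<1$ by using smoother
couplings. We disprove this too: condition \eqref{eq:sharp} with $\alpha=1$
remains necessary for couplings that are $C^\infty$ in space.

The system consists of a Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:hjb}
 -\dt u-F(\fL u)=f\quad\text{on $\T\times\X$},\qquad u(T)=g,
\end{equation}
with $(f,g)=(\cF(m),\cG(m(T)))$, and a Fokker--Planck (FP) equation
\begin{equation}\label{eq:fp}
 \dt m-\fL^*(bm)=0\quad\text{on $\T\times\X$},\qquad m(0)=m_0,
\end{equation}
with $b=F'(\fL u)$. As shown in \cite{CJK1}, uniqueness for \eqref{eq:mfg}
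reduces to uniqueness for \eqref{eq:fp}. Like \cite{CJK2}, we approach the
latter by duality. However, we do not look for a classical solution of the dual
equation. We regularize $b$ and control how fast the resulting test functions
blow up.

The counterexamples need coefficients $b$ that both allow non-uniqueness in
\eqref{eq:fp} and come from a solution of \eqref{eq:hjb}. For H\"older data, a
stationary solution is enough. For smooth data the singularity has to be
produced by the equation. We keep the free boundary $\{\fL u=0\}$ at the origin
by a feedback choice of $f$, and use an integral identity to show that $u$ must
form a kink there.

Section~\ref{sec:main} states the results and compares them with earlier work,
and Section~\ref{sec:example} applies them to power-type costs. Preliminaries
are collected in Section~\ref{sec:prelim}. Uniqueness is proved in
Section~\ref{sec:uniq}, using an estimate for the dual equation established in
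Section~\ref{sec:dual}. The counterexamples are in Section~\ref{sec:non}.

\section{Main results}\label{sec:main}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and
$D_h\phi=\phi(\cdot+h)-\phi$. The set $\PX$ of probability measures carries the
topology of weak convergence, and $m[\phi]=\int\phi\,dm$. For $\alpha\in(0,1]$,
the space $\Hb{\alpha}$ has the norm
\[
 \|\phi\|_\alpha=\|\phi\|_\infty+\sup_{0<|h|<1}|h|^{-\alpha}\|D_h\phi\|_\infty,
\]
and $\LC{\alpha}$ consists of the bounded maps from $\T$ to $\Hb{\alpha}$. Our
assumptions are those of \cite{CJK2}:
\begin{description}\setlength{\itemsep}{0.3em}
\item[(L)] $2\sigma\in(0,1)$, and $\fL$ is given by \eqref{eq:L} for a measure
 $\nu\ge0$ on $\X\setminus\{0\}$ with $\nu(B_r^c)\le Kr^{-2\sigma}$ for all
 $r\in(0,1]$.\footnote{By the layer cake formula this is equivalent to
 condition (L) of \cite{CJK2}, up to the value of $K$.}
\item[(A1)] $F\in C^1(\R)$, $F'\ge0$, and $F'$ is locally $\gamma$-H\"older,
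 $\gamma\in(0,1]$.
\item[(A2)] $F$ is convex.
\item[(A3)] $m_0\in\PX$.
\item[(A4)] $\cF:\CPX\to\Cb$ and $\cG:\PX\to C_b(\X)$ are continuous.
\item[(A5)] For all $m_1,m_2$ in $\PX$ or $\CPX$, respectively,
 \[
  (m_1-m_2)[\cG(m_1)-\cG(m_2)]\le0,\qquad
  \int_0^T(m_1-m_2)[\cF(m_1)-\cF(m_2)]\,dt\le0 .
 \]
\item[(R)] There are $\alpha\in(2\sigma,1]$ and $M\geq0$ such that
 $(\cF(m),\cG(m(T)))\in\mathcal R_0(\alpha,M)$ for every $m\in\CPX$. Here
 $\mathcal R_0(\alpha,M)$ is the set of pairs $(f,g)$ with $f$ uniformly
 continuous and $\sup_t\|f(t)\|_\alpha+\|g\|_\alpha\le M$.
\end{description}
For one refinement we also use a lower bound:
\begin{description}
\item[(N)] $\nu(dz)\ge k_0|z|^{-d-2\sigma}\,dz$ on $B_1$ for some $k_0>0$.
\end{description}

\begin{definition}
Let $b\in\Cb$. A \emph{very weak solution} of \eqref{eq:fp} is a function
$m\in\CPX$ such that, for all $w\in C_c^\infty(\Tb\times\X)$ and $t\in\Tb$,
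\begin{equation}\label{eq:weak}
 m(t)[w(t)]-m_0[w(0)]=\int_0^t m(\tau)\big[(\dt w+b\fL w)(\tau)\big]\,d\tau .
\end{equation}
A \emph{classical solution} of \eqref{eq:hjb} is a pointwise solution
$u\in\Cbb$ with $\dt u$ and $\fL u$ continuous. A pair $(u,m)$ is a
\emph{classical--very weak solution} of \eqref{eq:mfg} if $u$ and $m$ solve
their respective equations in these senses.
\end{definition}

\begin{theorem}\label{thm:main}
Assume (L), (R), (A1)--(A3), (A5), and that either
\begin{enumerate}
\item $\gamma(\alpha-2\sigma)\ge2\sigma$; or
\item (N) holds, and for some $\kappa>1$ the function $(F')^{1/\kappa}$ is
 locally $\gamma$-H\"older and $\kappa\gamma(\alpha-2\sigma)\ge2\sigma$.
\end{enumerate}
Then problem \eqref{eq:mfg} has at most one classical--very weak solution. If
(A4) also holds, it has exactly one.
\end{theorem}

Only uniqueness is new here; existence is \cite[Theorem 2.6(i)]{CJK2}. For the
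converse we use the Hamiltonians
\begin{equation}\label{eq:Fq}
 F_q(z)=\frac{q-1}{q}(z^+)^{\frac q{q-1}},\qquad q>1,
\end{equation}
which satisfy (A2), and (A1) with $\gamma=\min\{1,\frac1{q-1}\}$. We also use
\emph{constant couplings} $\cF\equiv f$, $\cG\equiv g$. These satisfy (A4) and
(A5), and they satisfy (R) if $(f,g)\in\mathcal R_0(\alpha,M)$.

\begin{theorem}\label{thm:non}
Let $d\ge1$, $T>0$, $2\sigma\in(0,1)$, $q>1$, and $F=F_q$.
\begin{enumerate}
\item Let $\fL=-(-\Delta)^\sigma$, $\alpha\in(2\sigma,1]$, and
 $2\sigma q>\alpha$. For every $m_0\in\PX$ there are $f,g\in\Hb{\alpha}$ such
 that problem \eqref{eq:mfg} with the constant couplings $f,g$ has a continuum
 of classical--very weak solutions.
\item Let $2\sigma q>1$ and $m_0=\delta_0$. There are an operator $\fL$
 satisfying (L) and functions $g,\psi\in C_b^\infty(\X)$, $\mu\in C(\Tb)$ such
 that the same conclusion holds with $f(t,x)=\mu(t)\psi(x)$.
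\end{enumerate}
\end{theorem}

For $q=1+1/\gamma$, the inequality $2\sigma q>\alpha$ is the negation of
\eqref{eq:sharp}. The two theorems therefore give a complete classification.

\begin{corollary}\label{cor:iff}
Fix $d\ge1$, $T>0$, $2\sigma\in(0,1)$, $\gamma\in(0,1]$, and
$\alpha\in(2\sigma,1]$.
\begin{enumerate}
\item Problem \eqref{eq:mfg} is uniquely solvable for all data satisfying (L),
 (R), (A1)--(A5) if and only if $\gamma(\alpha-2\sigma)\ge2\sigma$.
\item It is uniquely solvable for all such data for which every spatial
 derivative of $\cF(m)$ and $\cG(m(T))$ is bounded uniformly in $m$ if and only
 if $\gamma(1-2\sigma)\ge2\sigma$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:main}
(a) For $\gamma=\alpha=1$ the exact range is $2\sigma\le\frac12$. The ranges in
\cite{CJK2} are $2\sigma<\frac{2-\sqrt2}2\approx0.29$ and, in the symmetric
case, $2\sigma<\frac{7-\sqrt{33}}4\approx0.31$.

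(b) The couplings in Theorem~\ref{thm:non} are not strictly monotone, and no
counterexample can have strictly monotone $\cF$. For such $\cF$, the
Lasry--Lions identity \eqref{eq:LL} gives $m_1=m_2$ for all values of the
parameters.

(c) The operator in Theorem~\ref{thm:non}(ii) generates a stable subordinator
of index $s\le2\sigma$. We can take $s=2\sigma$ when $2\sigma<\frac q{2q-1}$.
We do not determine the threshold for the subclass in which $\fL$ is the
fractional Laplacian and the couplings are smoother than Lipschitz.
\end{remark}

\subsection*{FP equations at the critical regularity}
Theorem~\ref{thm:main} is derived from a result on the linear problem
\eqref{eq:fp} under the following condition.
\begin{description}
\item[(B)] $b=a^\kappa$, where $\kappa\ge1$ and $0\le a\in\Cb\cap\LC{\theta}$
 for some $\theta\in(0,1]$.
\end{description}

\begin{theorem}\label{thm:fp}
Assume (L), (A3), and (B) with $\kappa\theta\ge2\sigma$. If $\kappa>1$, assume
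also (N). Then problem \eqref{eq:fp} has exactly one very weak solution.
\end{theorem}

In particular, $b\in\LC{2\sigma}$ suffices for every $2\sigma<1$, and by
Section~\ref{sec:cantor} no smaller exponent does. In \cite[Theorem 2.8]{CJK2}
the H\"older exponent of $b$ must exceed the right-hand side of \eqref{eq:old}
or its symmetric variant.

The critical role of the exponent $2\sigma$ is known for related stochastic
equations. The closest result is due to Fournier \cite[\S1.3]{Fou}. For
one-dimensional stable noise and a time-independent $2\sigma$-H\"older jump
rate, he proves pathwise uniqueness for a suitable representation of the
process, and he notes that the method extends to other finite variation
equations. Our estimate of the dual equation is an analytic counterpart of his
coupling. For $\kappa>1$ we combine it with a concavity argument in the spirit
of Ishii--Lions \cite{IL} and of the coupling of Luo--Wang \cite{LW}.

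Kr\"uhner--Schnurr \cite{KS} treat time change equations with time-independent
$b$ vanishing to an order greater than $2\sigma$. D\"oring et al.\ \cite{DGPR}
prove uniqueness for FP equations in which $b$ is a function of $x$ times a
positive factor that is locally Lipschitz in $t$. In Theorem~\ref{thm:fp},
$b$ is merely continuous in time and its zero set may move, as is needed for
$b=F'(\fL u)$. Non-uniqueness by time change, which we use in
Section~\ref{sec:cantor}, is the classical Engelbert--Schmidt mechanism; for
stable processes see \cite[Remark 3.4]{Bass} and \cite{Zan,BDK}.

\section{Power-type costs and the critical exponent}\label{sec:example}

Suppose that a player who runs the symmetric $2\sigma$-stable process at speed
$\zeta\ge0$ pays $\zeta^q/q$ per unit of time. The Hamiltonian is
$\sup_{\zeta\ge0}(\zeta z-\zeta^q/q)=F_q(z)$, and the equations in
\eqref{eq:mfg} become
\begin{equation}\label{eq:model}
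\left\{\begin{aligned}
 &-\dt u-\frac{q-1}q\big([-(-\Delta)^\sigma u]^+\big)^{\frac q{q-1}}=\cF(m),\\
 &\dt m+(-\Delta)^\sigma\Big(\big([-(-\Delta)^\sigma u]^+\big)^{\frac1{q-1}}m\Big)=0 .
\end{aligned}\right.
\end{equation}
This is the model example of \cite[\S3.2]{CJK2}, where uniqueness is stated for
$\alpha=1$ and $q<\frac{1+\sigma}{2\sigma(2-\sigma)}$. The true critical
exponent is $\frac\alpha{2\sigma}$.

\begin{corollary}
Let $0<2\sigma<\alpha\le1$, $q>1$, and $m_0\in\PX$. System \eqref{eq:model},
with the initial and terminal conditions of \eqref{eq:mfg}, is uniquely
solvable for all couplings satisfying (R), (A4), (A5) if and only if
$2\sigma q\le\alpha$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:non}(i). For sufficiency, rewrite the condition
as $\frac1{q-1}(\alpha-2\sigma)\ge2\sigma$. If $q\ge2$, apply
Theorem~\ref{thm:main}(i) with $\gamma=\frac1{q-1}$. If $q<2$, apply
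Theorem~\ref{thm:main}(ii) with $\gamma=1$ and $\kappa=\frac1{q-1}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy operators and test functions}
Under (L), the function $1\wedge|z|^p$ is $\nu$-integrable for every
$p>2\sigma$. Let $\cX$ be the set of $w\in\Cbb$ such that $\dt w\in\Cb$ and
$w\in\LC{p}$ for some $p\in(2\sigma,1]$. By dominated convergence,
$\fL w\in\Cbb$ for $w\in\cX$. We denote by $\fL^r$ the bounded operator
obtained by restricting $\nu$ to $B_r^c$.

\begin{lemma}\label{lem:test}
Assume (L). A very weak solution of \eqref{eq:fp} satisfies \eqref{eq:weak} for
all $w\in\cX$.
\end{lemma}

\begin{proof}
Extend $w$ to be constant in time for $t\le0$ and for $t\ge T$, mollify in
$(t,x)$ at scale $1/n$, and multiply by a cut-off $\chi(x/n)$. The resulting
functions $w_n$ are bounded in $\LC{p}$. Moreover, $w_n\to w$ on $\Tb\times\X$
and $\dt w_n\to\dt w$ on $\T\times\X$, boundedly and pointwise. By dominated
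convergence the same is true of $\fL w_n\to\fL w$, and we can pass to the limit
in \eqref{eq:weak}.
\end{proof}

We use the following known results; see \cite[Theorems 5.2, 5.3 and Remark
4.5(a)]{CJK2} and \cite[Theorem 6.6]{CJK1}.

\begin{theorem}\label{thm:known}
Assume (L).
\begin{enumerate}
\item If (A1) holds, $\alpha\in(2\sigma,1]$, and
 $(f,g)\in\mathcal R_0(\alpha,M)$, then \eqref{eq:hjb} has exactly one
 classical solution $u$. It satisfies $u\in\cX\cap\LC{\alpha}$ and
 $\fL u\in\LC{\alpha-2\sigma}$.
\item If $0\le b\in\Cb$ and $m_0\in\PX$, then \eqref{eq:fp} has a very weak
 solution.
\end{enumerate}
\end{theorem}

\subsection{Maximum principles}
The next lemma lets us work with suprema that are not attained.

\begin{lemma}\label{lem:sup}
Let $\{\Phi_\xi\}$ be a uniformly bounded and uniformly Lipschitz family of
functions on $\Tb$, differentiable in $\T$. Let $S=\sup_\xi\Phi_\xi$ and
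$c\in C(\Tb)$. Suppose that for every $\delta>0$ there is $\eta>0$ such that
\[
 \Phi_\xi(t)\ge S(t)-\eta\quad\Longrightarrow\quad\Phi_\xi'(t)\le c(t)+\delta .
\]
Then $S(t)\le S(0)+\int_0^tc\,d\tau$.
\end{lemma}

\begin{proof}
Let $L>0$ be a common Lipschitz constant and $0<t_2-t_1\le\eta/(4L)$. If
$\Phi_\xi(t_2)\ge S(t_2)-\eta/2$, then $\Phi_\xi\ge S-\eta$ on $[t_1,t_2]$, and
so $\Phi_\xi(t_2)\le S(t_1)+\int_{t_1}^{t_2}(c+\delta)\,d\tau$. Take the
supremum over such $\xi$, sum over a partition of $[0,t]$, and let
$\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:max}
Assume (L), and let $E\subset\X$ be closed with
$E+\operatorname{supp}\nu\subset E$. Let $w$ be bounded and continuous on
$\Tb\times E$, with $\dt w$ bounded. Suppose that $\nu$ is finite or that $w$
is Lipschitz in $x$, uniformly in $t$. If
\[
 \dt w\le b\fL w+c(t)\quad\text{on $\T\times E$},
\]
where $b\ge0$ is bounded and $c\in C(\Tb)$, then
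$\sup_Ew(t)\le\sup_Ew(0)+\int_0^tc\,d\tau$.
\end{lemma}

\begin{proof}
If $w(t,x)\ge\sup_Ew(t)-\eta$, then $\fL w(t,x)$ is at most $\eta\,\nu(\X)$ in
the first case and $\int(\eta\wedge C|z|)\,\nu(dz)$ in the second. These bounds
tend to $0$ with $\eta$, so Lemma~\ref{lem:sup} applies to
$\Phi_x=w(\cdot,x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}---uniqueness}\label{sec:uniq}

\subsection{Uniqueness for the FP equation}
Under (B), let $a_\eps$ be the standard mollification of $a$ in $x$ at scale
$\eps\in(0,1)$, and set $b_\eps=a_\eps^\kappa$. Then $b_\eps$ is Lipschitz in
$x$, uniformly in $t$, and $\|b-b_\eps\|_\infty\le C\eps^\theta$. Our test
functions solve
\begin{equation}\label{eq:dual}
 \dt w=b_\eps\fL w\quad\text{on $\T\times\X$},\qquad w(0)=\phi .
\end{equation}

\begin{theorem}\label{thm:dual}
Under the assumptions of Theorem~\ref{thm:fp}, let $\phi\in C_c^\infty(\X)$ and
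$p\in(0,2\sigma)$. Then \eqref{eq:dual} has a solution $w_\eps\in\cX$ with
\[
 \|\fL w_\eps\|_\infty\le C\eps^{p-2\sigma},
\]
where $C$ does not depend on $\eps$.
\end{theorem}

We prove this in Section~\ref{sec:dual}.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Existence is Theorem~\ref{thm:known}(ii). Let $m$ and $\widehat m$ be two
solutions. Fix $t_0\in(0,T]$, $\phi\in C_c^\infty(\X)$, and $p\in(0,2\sigma)$
with $p>2\sigma-\theta$. Apply Theorem~\ref{thm:dual} on $(0,t_0)$ to the
coefficient $b(t_0-t)$, and use $w_\eps(t_0-t)$ as a test function, which is
allowed by Lemma~\ref{lem:test}. We get
\[
 (m-\widehat m)(t_0)[\phi]
 =\int_0^{t_0}(m-\widehat m)(t)\big[(b-b_\eps)(t)\,\fL w_\eps(t_0-t)\big]\,dt
 =O(\eps^{\theta+p-2\sigma}).
\]
Letting $\eps\to0$ gives $m(t_0)=\widehat m(t_0)$.
\end{proof}

\subsection{Uniqueness for the MFG system}
The reduction to the FP equation is the version of the Lasry--Lions argument
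\cite{LL} found in \cite{CJK1}. It is short, so we include it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(u_i,m_i)$, $i=1,2$, be solutions, and write $v_i=\fL u_i$,
$f_i=\cF(m_i)$, and $g_i=\cG(m_i(T))$. By convexity,
\[
 Q(y,z)=F(y)-F(z)-F'(z)(y-z)\ge0 .
\]
If $Q(y,z)=0$, then $y$ minimizes $Q(\cdot,z)$, and hence $F'(y)=F'(z)$. The
function $w=u_1-u_2$ belongs to $\cX$ by Theorem~\ref{thm:known}(i), and
\begin{align*}
 \dt w+F'(v_1)\fL w&=Q(v_2,v_1)-(f_1-f_2),\\
 \dt w+F'(v_2)\fL w&=-Q(v_1,v_2)-(f_1-f_2).
\end{align*}
Test the equations for $m_1$ and $m_2$ with $w$ and subtract:
\begin{multline}\label{eq:LL}
 \int_0^T\big(m_1[Q(v_2,v_1)]+m_2[Q(v_1,v_2)]\big)\,dt\\
 =(m_1-m_2)(T)[g_1-g_2]+\int_0^T(m_1-m_2)[f_1-f_2]\,dt .
\end{multline}
The right-hand side is non-positive by (A5). Thus $F'(v_1)=F'(v_2)$ almost
everywhere with respect to $m_2(t,dx)\,dt$, and both $m_1$ and $m_2$ solve
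\eqref{eq:fp} with $b=F'(v_1)$.

Put $\kappa=1$ in case (i). In both cases, Theorem~\ref{thm:known}(i) shows
that $a=(F')^{1/\kappa}(v_1)$ satisfies (B) with
$\theta=\gamma(\alpha-2\sigma)$, and $\kappa\theta\ge2\sigma$ by assumption.
Theorem~\ref{thm:fp} gives $m_1=m_2$, and then $u_1=u_2$ by
Theorem~\ref{thm:known}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:dual}---the dual equation}\label{sec:dual}

We first solve \eqref{eq:dual} for fixed $\eps$.

\begin{lemma}\label{lem:dual}
Assume (L) and (B), and let $\phi\in C_c^\infty(\X)$. Then \eqref{eq:dual} has
a solution $w\in\cX\cap\LC{1}$ with $\|w\|_\infty\le\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
Since $\fL^r$ is bounded, Picard iteration gives $w^r\in\Cbb$ with
$w^r(t)=\phi+\int_0^tb_\eps\fL^rw^r\,d\tau$. By Lemma~\ref{lem:max},
$\|w^r\|_\infty\le\|\phi\|_\infty$. Choose $L$ such that $\|D_h\phi\|_\infty$
and $\|D_hb_\eps\|_\infty$ are at most $L(1\wedge|h|)$, and let
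$Y(t)=\|\fL^rw^r(t)\|_\infty$. We have
\[
 \dt D_hw^r=b_\eps\,\fL^rD_hw^r+(D_hb_\eps)\,(\fL^rw^r)(\cdot+h),
\]
so Lemma~\ref{lem:max} applied to $\pm D_hw^r$ yields
\[
 \|D_hw^r(t)\|_\infty\le L(1\wedge|h|)\Big(1+\int_0^tY\,d\tau\Big).
\]
Integrating against $\nu(dh)$ gives $Y(t)\le C(1+\int_0^tY\,d\tau)$. By
Gr\"onwall's inequality, $Y$ is bounded independently of $r$. Hence the
functions $w^r$ are uniformly Lipschitz in $(t,x)$, and a subsequence converges
locally uniformly to some $w$ as $r\to0$. By dominated convergence,
$\fL^rw^r\to\fL w$ boundedly and pointwise, and $\fL w$ is continuous. Thus
$w(t)=\phi+\int_0^tb_\eps\fL w\,d\tau$ and $w\in\cX$.
\end{proof}

The Lipschitz constant of this solution depends on $\eps$. We now show that $w$
preserves, uniformly in $\eps$, a modulus of continuity whose exponent is below
$2\sigma$ at scales larger than $\eps$ and above $2\sigma$ at smaller scales.

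\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $w$ be given by Lemma~\ref{lem:dual}, and let $L$ be its Lipschitz constant
in $x$. The constants $c,C>0$ below do not depend on $\eps$ or $L$.

\step{1}{The modulus}
Fix $\bar p\in(2\sigma,1)$ and define
\[
 \omega(r)=\min\{\eps^{p-\bar p}r^{\bar p},\,r^p,\,1\},\qquad
 I(r)=\int_\X\big(\omega(r+|z|)-\omega(r)\big)\,\nu(dz).
\]
The function $\omega$ is concave and non-decreasing, and it satisfies
$\omega(2r)\le2^{\bar p}\omega(r)$ and $\omega(r)\ge1\wedge r^{\bar p}$. For
$r\in[0,1]$ and $\rho=\max\{r,\eps\}$ we claim that
\begin{equation}\label{eq:omega}
 \omega(r)\ge\rho^p\,\frac r\rho,\qquad I(r)\le C\rho^{p-2\sigma}.
\end{equation}
The first bound holds because $\omega(r)=\rho^p(r/\rho)^{\bar p}$. For the
second, (L) and the inequality $\omega'(\xi)\le\omega(\xi)/\xi$ give
\[
 I(r)\le K\int_0^1\omega'(r+\xi)\,\xi^{-2\sigma}d\xi
 \le K\int_0^\infty\frac{\omega(r+\xi)}{r+\xi}\,\xi^{-2\sigma}d\xi .
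\]
Using $\omega(r+\xi)\le(r+\xi)^p$ and $p<2\sigma<1$, we find
$I(r)\le Cr^{p-2\sigma}$. By concavity we also have
\[
 I(r)\le I(0)\le K\int_0^\eps\eps^{p-\bar p}\xi^{\bar p-1-2\sigma}d\xi
 +K\int_\eps^\infty\xi^{p-1-2\sigma}d\xi=C\eps^{p-2\sigma}.
\]
This proves \eqref{eq:omega}.

\step{2}{Almost maximal points}
Choose $h_0\in(0,1)$ with $Lh_0^{1-\bar p}\le1$, and let
$S_0=2+2\|\phi\|_\infty+\|\nabla\phi\|_\infty$. Consider the family consisting
of the constant $S_0$ and the functions
\[
 \Phi_{x,h}(t)=\frac{D_hw(t,x)}{\omega(|h|)},\qquad x\in\X,\quad|h|\ge h_0 .
\]
It is uniformly bounded and uniformly Lipschitz in $t$. Its supremum $S(t)$
satisfies $S(0)=S_0$. By the choice of $h_0$ and since $S\geq1$,
\begin{equation}\label{eq:mod}
 |D_hw(t,x)|\le S(t)\,\omega(|h|)\qquad\text{for all $x,h\in\X$}.
\end{equation}

Suppose that $\Phi_{x,h}(t)\ge S(t)-\eta$ with $\eta\le1$. Write $y=x+h$,
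$r=|h|$, $\rho=\max\{r,\eps\}$, and drop $t$ from the notation. Since
$S-\eta>2\|w\|_\infty$, we have $\omega(r)<1$, so $h_0\le r<1$. Moreover,
\begin{equation}\label{eq:near}
 w(y)-w(x)\ge S\omega(r)-\eta .
\end{equation}
We write $o(1)$ for terms that tend to $0$ as $\eta\to0$, uniformly in
$(t,x,h)$, for fixed $\eps$.

By \eqref{eq:mod} and \eqref{eq:near}, both $w(y+z)-w(y)$ and $w(x)-w(x+z)$ are
at most $S(\omega(r+|z|)-\omega(r))+\eta$. They are also at most $L|z|$. Since
$\int(\eta\wedge L|z|)\,\nu(dz)=o(1)$, it follows from \eqref{eq:omega} that
\begin{equation}\label{eq:excess}
 \max\{\fL w(y),\,-\fL w(x)\}\le CS\rho^{p-2\sigma}+o(1).
\end{equation}

Next, $\fL w(y)-\fL w(x)=\int G\,d\nu$, where $G(z)=D_hw(x+z)-D_hw(x)$. By
\eqref{eq:mod} and \eqref{eq:near} again, $G(z)\le\eta\wedge2L|z|$, and so
\begin{equation}\label{eq:common}
 \fL w(y)-\fL w(x)\le o(1).
\end{equation}
Under (N) we can do better. For every $z$,
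\[
 G(z)+G(z-h)=D_{2h}w(x+z-h)-2D_hw(x)\le-(2-2^{\bar p})S\omega(r)+2\eta .
\]
The balls $B=B_{r/2}(h/2)$ and $B-h$ are disjoint subsets of $B_r$. By (N),
$\nu$ dominates $k_0r^{-d-2\sigma}$ times Lebesgue measure on their union.
Apply the last inequality to this part of $\nu$, and $G\le\eta\wedge2L|z|$ to
the remainder. Since $r\le\rho$, we obtain
\begin{equation}\label{eq:gain}
 \fL w(y)-\fL w(x)\le-cS\rho^{-2\sigma}\omega(r)+o(1).
\end{equation}

\step{3}{The differential inequality}
Let $\underline a=\min\{a_\eps(x),a_\eps(y)\}$. The usual estimates for
mollifiers give $|a_\eps(y)-a_\eps(x)|\le C\rho^\theta r/\rho$. Hence
\begin{equation}\label{eq:db}
 |b_\eps(y)-b_\eps(x)|\le
 C\big(\underline a^{\kappa-1}\rho^\theta+\rho^{\kappa\theta}\big)\frac r\rho ,
\end{equation}
where $\underline a^0=1$. We split the two jump rates into a common part and an
excess:
\[
 \dt D_hw(x)=\underline a^\kappa\big(\fL w(y)-\fL w(x)\big)
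 +(b_\eps(y)-\underline a^\kappa)\fL w(y)
 -(b_\eps(x)-\underline a^\kappa)\fL w(x).
\]
Divide by $\omega(r)\ge\omega(h_0)$ and use \eqref{eq:omega},
\eqref{eq:excess}, and \eqref{eq:db}. If $\kappa=1$, then \eqref{eq:common}
gives $\Phi_{x,h}'\le CS\rho^{\theta-2\sigma}+o(1)$. If $\kappa>1$, then
\eqref{eq:gain} and Young's inequality give
\[
 \Phi_{x,h}'\le S\rho^{-2\sigma}\big(-c\,\underline a^\kappa
 +C\underline a^{\kappa-1}\rho^\theta+C\rho^{\kappa\theta}\big)+o(1)
 \le CS\rho^{\kappa\theta-2\sigma}+o(1).
\]
Since $\kappa\theta\ge2\sigma$ and $\rho<1$, in both cases
$\Phi_{x,h}'\le CS+o(1)$. The constant member of the family satisfies this
inequality too. Lemma~\ref{lem:sup} and Gr\"onwall's inequality now yield
$S(t)\le S_0e^{Ct}$. Finally, \eqref{eq:mod} and \eqref{eq:omega} show that
$\|\fL w(t)\|_\infty\le S(t)I(0)\le C\eps^{p-2\sigma}$.
\end{proof}

\section{Proof of Theorem \ref{thm:non}---non-uniqueness}\label{sec:non}

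Throughout this section $F=F_q$. With constant couplings, it is enough to find
a classical solution $u$ of \eqref{eq:hjb} such that \eqref{eq:fp} with
$b=F'(\fL u)$ has two solutions. Their convex combinations then form a
continuum of solutions.

\subsection{The fractional Laplacian}\label{sec:cantor}

\begin{proof}[Proof of Theorem \ref{thm:non}(i)]
All data will depend on $x_1$ only. On such functions $\fL$ acts as the
one-dimensional fractional Laplacian, so in Steps 1 and 2 we work on $\R$. Let
$k(x)=c_\sigma|x|^{2\sigma-1}$ be the Riesz kernel, that is, the fundamental
solution of $(-\Delta)^\sigma$ on $\R$.

\step{1}{A stationary solution}
Set $\beta=\alpha/q$ and $\theta=\alpha-\beta$. Then $\beta<2\sigma$ and
$\theta+2\sigma>\alpha$. Let $\Gamma\subset[0,1]$ be a self-similar symmetric
Cantor set of dimension $d_\Gamma\in(1-2\sigma,1-\beta)$. For $\lambda>0$
define
\[
 v(x)=\lambda\dist(x,\Gamma)^\theta e^{-x^2},\qquad u=-k*v .
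\]
Since $v$ is bounded and integrable, $u$ is bounded. The function $D_hk$ is
integrable with integral zero, so
\[
 |D_hu(x)|\le\int_\R|v(x-y)-v(x)|\,|D_hk(y)|\,dy
 \le C\int_\R(1\wedge|y|^\theta)\,|D_hk(y)|\,dy .
\]
The region $|y|\le2|h|$ contributes at most $C|h|^{\theta+2\sigma}$. In its
complement we have $|D_hk(y)|\le C|h|^\alpha|y|^{2\sigma-1-\alpha}$, and the
contribution is at most $C|h|^\alpha$ because
$2\sigma<\alpha<\theta+2\sigma$. Thus $u\in\mathcal C_b^\alpha(\R)$. The
identity $\fL u=v$ holds in distributions, and hence pointwise, as both sides
are continuous. Therefore $u$ is a classical solution of \eqref{eq:hjb} with
$g=u$ and
\[
 f=-F(v)=-\tfrac{q-1}q\lambda^{\frac q{q-1}}
 \dist(x,\Gamma)^\alpha e^{-\frac{qx^2}{q-1}}\in\mathcal C^\alpha_b(\R).
\]
The coefficient of the FP equation is
\[
 b=F'(v)=\lambda^{\frac1{q-1}}\dist(x,\Gamma)^\beta e^{-\frac{x^2}{q-1}} .
\]

\step{2}{Integrability of $1/b$}
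Let $J$ be an interval of length $\ell$ and let $0<\eps\le\ell$. By
self-similarity, the set $\{y\in J:\dist(y,\Gamma)<\eps\}$ has measure at most
$C\eps(\ell/\eps)^{d_\Gamma}$. Since $\beta<1-d_\Gamma$, summation over
$\eps=2^{-j}\ell$ gives $\int_J\dist(y,\Gamma)^{-\beta}dy\le C\ell^{1-\beta}$.
Since $\beta<2\sigma$, a second summation, over dyadic intervals centred at
$x$, shows that
\begin{equation}\label{eq:kato}
 \int_{-R}^R\frac{k(y-x)}{b(y)}\,dy<\infty\qquad\text{for all $x\in\R$ and $R>0$}.
\end{equation}

\step{3}{Two time changes}
Let $Z$ be the L\'evy process in $\X$ with generator $\fL$ and $Z_0\sim m_0$.
Regard $b$ as a function on $\X$; its zero set is
$\Sigma=\Gamma\times\R^{d-1}$. The first coordinate of $Z$ is a symmetric
$2\sigma$-stable process with Green function $k$ and locally bounded paths. By
\eqref{eq:kato}, almost surely
\[
 A_r=\int_0^r\frac{dr'}{b(Z_{r'})}<\infty\qquad\text{for all $r\geq0$}.
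\]
In particular, $Z$ spends zero time in $\Sigma$. The process $A$ is continuous
and strictly increasing, with $A_r\ge r/\|b\|_\infty$. Its inverse $\tau_t$ is
therefore a bounded stopping time for each $t$.

Let $\tau_\Sigma$ be the hitting time of $\Sigma$. Since $d_\Gamma>1-2\sigma$,
Frostman's theorem shows that $\Gamma$ has positive capacity for the kernel
$k$. The probability of hitting $\Gamma$ is the potential of its equilibrium
measure \cite[\S42]{Sato}, which is positive everywhere. Hence
$P(\tau_\Sigma<\infty)>0$. As $A$ is proportional to $\lambda^{-1/(q-1)}$, we
can fix $\lambda$ so large that $P(A_{\tau_\Sigma}<T/2)>0$.

Let $m(t)$ and $\widehat m(t)$ be the laws of $X_t=Z_{\tau_t}$ and
$\widehat X_t=Z_{\tau_t\wedge\tau_\Sigma}$. For $\phi\in C_c^\infty(\X)$,
Dynkin's formula and the substitution $r=\tau_{t'}$ give
\[
 E\phi(\widehat X_t)-m_0[\phi]
 =E\int_0^{t\wedge A_{\tau_\Sigma}}(b\fL\phi)(X_{t'})\,dt'
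 =E\int_0^t(b\fL\phi)(\widehat X_{t'})\,dt' ,
\]
because $\widehat X_{t'}\in\Sigma$ for $t'\ge A_{\tau_\Sigma}$. The same
computation without stopping applies to $X$. These identities imply weak
continuity in $t$, and the product rule extends them to time-dependent test
functions. Thus $m$ and $\widehat m$ are very weak solutions of \eqref{eq:fp}.
They are different, since
\[
 \int_0^Tm(t)(\Sigma)\,dt=E\int_0^{\tau_T}\mathbf 1_\Sigma(Z_r)\,dA_r=0,
\]
whereas $\widehat m(t)(\Sigma)\ge P(A_{\tau_\Sigma}<T/2)>0$ for $t\ge T/2$.
\end{proof}

\subsection{Smooth data}
It suffices to treat $d=1$. In higher dimensions we let the jumps and the data
involve only $x_1$, and replace $m(t)$ by $m(t)\otimes\delta_0$. Since
$2\sigma q>1$ and $\frac1q<\frac q{2q-1}$, we can fix $s\le2\sigma$ with
\begin{equation}\label{eq:s}
 \frac1q<s<\frac q{2q-1}.
\end{equation}
The operator
\[
 \fL\phi(x)=\int_0^\infty\big(\phi(x+z)-\phi(x)\big)\frac{dz}{z^{1+s}}
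\]
satisfies (L). It acts on functions defined on a half-line $[x_0,\infty)$, and
Lemma~\ref{lem:max} applies there. If $\phi$ is Lipschitz and vanishes for
large $x$, then Fubini's theorem gives
\begin{equation}\label{eq:weyl}
 \fL\phi(y)=\frac1s\int_y^\infty\frac{\phi'(x)}{(x-y)^s}\,dx .
\end{equation}
Choose $g_1\in C_c^\infty((-1,1))$ with $g_1'(0)=-1$ and $\fL g_1(0)=0$. The
second condition can be arranged by adding a multiple of a bump function
supported in $(\frac12,1)$. Let $g=\lambda g_1$ with $\lambda>0$.

We first solve, forward in time, an auxiliary problem in which the argument of
$F$ is forced to vanish at the origin:
\begin{equation}\label{eq:aux}
\left\{\begin{aligned}
 &\dt U=F(V),\quad V(t,x)=\fL U(t,x)-\fL U(t,0)&&\text{on $\T\times[0,\infty)$},\\
 &U(0)=g&&\text{on $[0,\infty)$}.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:aux}
Problem \eqref{eq:aux} has a bounded Lipschitz solution $U$, with $V$ bounded
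and continuous, such that:
\begin{enumerate}
\item $W=U-g$ satisfies $0\le W(t,x)\le W(T,x)\le C\lambda x$, with $C$
 independent of $\lambda$;
\item $H(t)=-\fL U(t,0)$ satisfies $H\in C^1(\Tb)$, $H(0)=0$, and $H\le0$;
\item $U(t,x)=0$ and $V(t,x)=H(t)$ for $x\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\fL^r$ in place of $\fL$, problem \eqref{eq:aux} is an ODE in
$C_b([0,\infty))$ with a locally Lipschitz right-hand side. Its solution $U^r$
satisfies $U^r(t,0)=g(0)$, because $F(0)=0$. For $h>0$ we have
$\dt D_hU^r=\bar b\,\fL^rD_hU^r$, where $\bar b\ge0$ is an average of values of
$F'$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:Ulip}
 \|D_hU^r(t)\|_\infty\le\|D_hg\|_\infty\le C\lambda(1\wedge h).
\end{equation}
Thus $U^r$ is bounded and exists on all of $\Tb$, and $\fL^rU^r$ and $\dt U^r$
are bounded uniformly in $r$. As in Lemma~\ref{lem:dual}, a subsequence
converges to a solution $U$ of \eqref{eq:aux}, with $V$ bounded and continuous.
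This solution satisfies \eqref{eq:Ulip} and $U(t,0)=g(0)$. Since
$W(t)=\int_0^tF(V)\,d\tau$ and $F\geq0$, part (i) follows.

By \eqref{eq:Ulip},
\[
 |V(t,x)|\le\int_0^\infty|D_xD_zU(t,0)|\frac{dz}{z^{1+s}}
 \le C\lambda\int_0^\infty(x\wedge z)\frac{dz}{z^{1+s}}=C\lambda x^{1-s}.
\]
Hence $F(V(t,x))\le C_\lambda(1\wedge x^{(1-s)q/(q-1)})$, and this exponent
exceeds $s$ by the upper bound in \eqref{eq:s}. As $\fL g(0)=0$ and $W(t,0)=0$,
\[
 H(t)=-\int_0^\infty W(t,z)\frac{dz}{z^{1+s}}
 =-\int_0^t\int_0^\infty F(V(\tau,z))\frac{dz}{z^{1+s}}\,d\tau .
\]
The inner integral is continuous in $\tau$ by dominated convergence, which
proves (ii).

Finally, $H\le0$ and convexity give
$\dt U=F(\fL U+H)\le F(\fL U)\le F'(\fL U)\,\fL U$. Lemma~\ref{lem:max} with
$E=[1,\infty)$ shows that $U\le0$ on $E$. Since $U\ge g=0$ there, (iii)
follows.
\end{proof}

The next lemma says that the smooth initial slope at the origin cannot persist.

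\begin{lemma}\label{lem:kink}
If $\lambda$ is large enough, then $\limsup_{x\downarrow0}W(T,x)/x>0$.
\end{lemma}

\begin{proof}
For $\eps,x>0$ we have $\int_0^\infty(y+\eps)^{s-2}dy=\eps^{s-1}/(1-s)$ and
\[
 \int_0^x\frac{(y+\eps)^{s-2}}{(x-y)^s}\,dy
 =\frac{\eps^{s-1}x^{1-s}}{(1-s)(x+\eps)}.
\]
The second formula follows by differentiating $((x-y)/(y+\eps))^{1-s}$ in $y$.
Let $\varphi(\xi)=\xi^{-s}(1+\xi)^{-1}$. By \eqref{eq:weyl}, Fubini's theorem,
the substitution $x=\eps\xi$, and an integration by parts,
\begin{equation}\label{eq:moment}
\begin{split}
 s(1-s)\int_0^\infty\frac{V(t,y)}{(y+\eps)^{2-s}}\,dy
 &=\eps^{s-1}\int_0^\infty\partial_xU(t,x)\Big(\frac{x^{1-s}}{x+\eps}-x^{-s}\Big)dx\\
 &=-\int_0^\infty(\partial_xU)(t,\eps\xi)\,\varphi(\xi)\,d\xi\\
 &=\int_0^\infty\frac{U(t,\eps\xi)-U(t,0)}{\eps\xi}\,\xi\varphi'(\xi)\,d\xi .
\end{split}
\end{equation}

Suppose that $W(T,x)=o(x)$ as $x\downarrow0$. By Lemma~\ref{lem:aux}(i), the
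right derivative of $U(t,\cdot)$ at $0$ then equals $g'(0)=-\lambda$ for every
$t$. The function $\xi\varphi'$ is integrable, with integral $-\int\varphi$. So
the last expression in \eqref{eq:moment} tends to $\lambda\int\varphi$ as
$\eps\to0$. Since $V\le0$ on $[1,\infty)$, we conclude that
\begin{equation}\label{eq:lower}
 \int_0^1V^+(t,y)\,y^{s-2}\,dy\ge c\lambda\qquad\text{for every $t\in\T$},
\end{equation}
with $c>0$ depending only on $s$. On the other hand, H\"older's inequality and
Lemma~\ref{lem:aux}(i) give
\[
 \int_0^TV^+(t,y)\,dt\le T^{\frac1q}\Big(\frac q{q-1}W(T,y)\Big)^{1-\frac1q}
 \le CT^{\frac1q}(\lambda y)^{1-\frac1q}.
\]
Integrating \eqref{eq:lower} in time, we arrive at
\[
 cT\lambda\le CT^{\frac1q}\lambda^{1-\frac1q}\int_0^1y^{s-\frac1q-1}\,dy .
\]
The integral is finite by the lower bound in \eqref{eq:s}, and the constants do
not depend on $\lambda$. This is impossible for large $\lambda$.
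\end{proof}

It remains to turn $U$ into a value function and to deduce non-uniqueness from
the kink. The second step adapts a classical principle of deterministic
control, that the value function is differentiable where the optimal trajectory
is unique; see \cite{CS}.

\begin{proof}[Proof of Theorem \ref{thm:non}(ii)]
Fix $\lambda$ as in Lemma~\ref{lem:kink}.

\step{1}{The data}
Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[0,1]$, and
set
\[
 \psi(x)=-\frac{s\sin\pi s}{\pi}\int_0^\infty\chi(x+z)\,z^{s-1}dz,\qquad
 f(t,x)=H'(T-t)\,\psi(x).
\]
Then $\psi\in C_b^\infty(\R)$ vanishes for large $x$. From \eqref{eq:weyl} and
$\int_0^1\xi^{s-1}(1-\xi)^{-s}d\xi=\pi/\sin\pi s$ we get $\fL\psi=\chi$. By
Lemma~\ref{lem:aux}(ii), $f$ has the required form and
$(f,g)\in\mathcal R_0(1,M)$ for some $M$. Let $u$ be the solution of
\eqref{eq:hjb} on $\T\times\R$ given by Theorem~\ref{thm:known}(i). We claim
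that
\begin{equation}\label{eq:uU}
 u(t,x)=U(T-t,x)+H(T-t)\,\psi(x)\qquad\text{for $x\ge0$}.
\end{equation}
Denote the right-hand side by $\widetilde u$. On $[0,1]$ we have
$\fL\widetilde u(t)=V(T-t)$. On $[1,\infty)$, both
$\fL\widetilde u(t)=H(T-t)\chi$ and $V(T-t)$ are non-positive. Hence
$F(\fL\widetilde u(t))=F(V(T-t))$ on $[0,\infty)$, and $\widetilde u$ solves
\eqref{eq:hjb} there. The difference of the two solutions satisfies
$-\dt(u-\widetilde u)=\bar b\,\fL(u-\widetilde u)$ with $\bar b\ge0$ bounded.
After reversing time, Lemma~\ref{lem:max} with $E=[0,\infty)$ gives
\eqref{eq:uU}.

In particular $\fL u(t,0)=0$, so $b=F'(\fL u)$ vanishes at $x=0$ for all $t$.
Thus $m(t)\equiv\delta_0$ solves \eqref{eq:fp} with $m_0=\delta_0$. Assume, for
contradiction, that there is no other solution.

\step{2}{Solutions starting near the origin}
For $h\in(0,1)$, let $m^h$ be a solution of the FP equation with
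$m^h(0)=\delta_h$, given by Theorem~\ref{thm:known}(ii). By
Lemma~\ref{lem:test}, for bounded Lipschitz $\phi$,
\[
 |m^h(t)[\phi]-m^h(t')[\phi]|\le|t-t'|\,\|b\|_\infty\|\fL\phi\|_\infty .
\]
As $\|\fL\phi\|_\infty\le C\|\phi\|_1$, the family $\{m^h\}$ is equicontinuous
in the bounded Lipschitz metric. The choice $\phi=1\wedge(|x|/R)$, for which
$\|\fL\phi\|_\infty\le CR^{-s}$, shows that it is tight, uniformly in $t$. It
is therefore relatively compact in $C(\Tb,\mathcal P(\R))$. Since $b$ is
bounded and continuous, every limit point as $h\to0$ solves \eqref{eq:fp} with
$m_0=\delta_0$. By our assumption, $m^h(t)\to\delta_0$ for every $t$.

\step{3}{The contradiction}
Let $w(t,x)=u(t,x)-u(t,x-h)$, so that $w\in\cX$. By convexity of $F$,
\[
 -\dt w\le b\,\fL w+f(t,x)-f(t,x-h).
\]
Testing the equation for $m^h$ with $w$ gives
\[
 u(0,h)-u(0,0)\le m^h(T)\big[g-g(\cdot-h)\big]
 +\int_0^Tm^h(t)\big[f(t)-f(t,\cdot-h)\big]\,dt .
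\]
Divide by $h$ and let $h\to0$. The difference quotients of $g$ and $f$ converge
uniformly, so Step 2 yields
\[
 \limsup_{h\downarrow0}\frac{u(0,h)-u(0,0)}h
 \le g'(0)+\int_0^T\partial_xf(t,0)\,dt=g'(0)+H(T)\psi'(0).
\]
By \eqref{eq:uU}, the left-hand side equals
$g'(0)+H(T)\psi'(0)+\limsup_{h\downarrow0}W(T,h)/h$. This contradicts
Lemma~\ref{lem:kink}, so \eqref{eq:fp} has a second solution.
\end{proof}

\end{document}
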